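\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stretched exponential convergence of parameter switching]
{Stretched exponential convergence of a parameter switching method for nonlinear ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34C29; Secondary 34H10, 93B03, 65L70}
\keywords{Parameter switching, averaging, Lie brackets, quantized control, Lorenz system}

\begin{abstract}
The parameter switching (PS) algorithm with step $h$ is known to approximate the averaged solution with error $O(h)$ on a bounded time interval. We keep its values, weights and step, and allow each period to be run either forward or backward. For analytic systems satisfying generic rank conditions, a suitable choice of directions reduces the error to $\exp(-h^{-\gamma})$, $\gamma>0$, at any prescribed period ends lying at least $h^\gamma$ apart. The constants do not depend on the length of the time interval. No switching rule on the same grid can guarantee better than $\exp(-C/h)$. The conditions are verified for the Lorenz system.
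\end{abstract}

\maketitle

\section{Introduction}

In \cite{DF}, Danca and Fe\v ckan estimated the error of the Parameter Switching (PS) algorithm for the problem
\begin{equation}\label{ivp}
\dot x=f(x)+pAx,\qquad x(0)=x_0\in\R^n,
\end{equation}
where $A$ is a matrix and $p$ is a real parameter. The algorithm cycles through finitely many values of $p$, switching only at multiples of a step $h$. Its aim is to imitate the solution $\bar x$ that belongs to the weighted mean $p^*$ of these values. For $f$ with Lipschitz constant $L$, their theorem states that
\begin{equation}\label{old}
|x(t)-\bar x(t)|\le\big(|x_0-\bar x_0|+hK\|A\|\max|\bar x|\big)\,e^{(L+\|A\|\max|p_i|)T}
\end{equation}
on $[0,T]$, where $K$ is determined by the schedule.

Convergence was obtained earlier in \cite{Mao,D13}, and \eqref{old} is also the estimate used later in \cite{DKC}. The rounding bounds of mixed-integer optimal control \cite{SBD,KLM}, which allow nonperiodic signals, are likewise of first order. A symmetric schedule gives order two, as in Strang splitting. Order two is the limit for general splitting schemes with fixed positive coefficients \cite{Sh,Su}, and exceeding it for a particular system requires a degeneracy among Lie brackets \cite{BLM}. Density of reachable sets for finitely many control values is studied in \cite{BMP}, with the step fixed and the time unbounded. Exponential accuracy from two values is known for the linear problem of one-bit quantization of bandlimited functions \cite{Gu}.

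Here we show that switching can be more accurate than every power of $h$. The only change to the algorithm is that each period may be run in reverse order. The error at prescribed sampling times then becomes $\exp(-h^{-\gamma})$. Between these times, \eqref{old} holds without the exponential factor, up to a term $o(h)$. The directions depend on $h$ and on the initial values, which is why the order barrier does not apply. In place of the global Lipschitz condition we assume

\medskip
\textbf{H1} $n\ge2$, and $f:\R^n\to\R^n$ is real analytic,
\medskip

\noindent together with two rank conditions stated in the next section.

The proof builds on several known ideas. Iterated commutators produce very small motions, as in the Solovay--Kitaev theorem \cite{DN} and in the theory of analytic maps near the identity \cite{Gh,LR}. They involve inverses, which switching cannot realize. For quantum gates this difficulty was overcome in \cite{BG}. We deal with it differently, by applying to a group of integer jets the classical argument that slow growth produces almost invariant (F\o lner) sets.

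Section \ref{s2} describes the algorithm and Section \ref{s3} proves its convergence. Section \ref{s4} gives numerical approximation estimates and lower bounds. Section \ref{s5} verifies the rank conditions for generic systems and for the Lorenz system. A short conclusion follows.

\section{PS algorithm}\label{s2}

Fix values $p_1<\dots<p_N$, $N\ge2$, and positive integer weights $m_i$. Put
\[
M=\sum m_i,\qquad p^*=\frac1M\sum m_ip_i,\qquad \tau=Mh .
\]
A \emph{forward period} applies $p_1,\dots,p_N$ in this order, $p_i$ for the time $m_ih$. A \emph{backward period} applies the same values for the same times in the opposite order. A sequence of signs $\varepsilon_k=\pm1$ selects the direction on each interval $[k\tau,(k+1)\tau)$ and so defines a \emph{switched solution} $x(t)$ of \eqref{ivp}. The algorithm of \cite{DF} is the case $\varepsilon_k\equiv1$.

With $[X,Y]=\ad_XY=DY\,X-DX\,Y$, set
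\[
F(x)=f(x)+p^*Ax,\qquad G(x)=Ax,\qquad W=[F,G].
\]
Let $\phi_t$ be the flow of $F$. The \emph{averaged solution} is $\bar x(t)=\phi_t(\bar x_0)$. On a forward period let $u(t)=p(t)-p^*$ and $U(t)=\int_0^tu$. The function $U$ is convex, nonzero, and vanishes at $0$ and $\tau$. Hence
\[
K=h^{-1}\max|U|,\qquad \kappa=-\tau^{-2}\int_0^\tau U\,dt
\]
are positive. Both are independent of $h$, and $K$ is the constant in \eqref{old}.

\begin{lemma}
The solution maps $\Phi_+$ and $\Phi_-$ of a forward and a backward period are analytic in $(\tau,x)$ near $\tau=0$, and locally uniformly
\begin{equation}\label{exp}
\Phi_\pm=\phi_\tau\pm\kappa\tau^2W+O(\tau^3).
\end{equation}
\end{lemma}

\begin{proof}
Both maps are compositions of $N$ analytic flows. Since $U(\tau)=0$, two Picard iterations for $\dot x=F+uG$ give
\[
\Phi_+=\phi_\tau+DF\,G\int_0^\tau U+DG\,F\int_0^\tau tu+DG\,G\int_0^\tau uU+O(\tau^3).
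\]
Here $\int tu=-\int U$ and $\int uU=0$. Reversal replaces $U(t)$ by $-U(\tau-t)$.
\end{proof}

An iterated bracket containing $F$ exactly $i$ times and $W$ exactly $j$ times has \emph{type} $(i,j)$ and \emph{length} $i+j$. For an integer $d\ge2$, let $\cL_d$ be the real span of the brackets whose type satisfies
\[
j<d<i+2j .
\]
As we shall see, switching can produce these brackets at size $\tau^d$. Clearly
\begin{equation}\label{alg}
[F,\cL_d]\subset\cL_d,\qquad[\cL_d,\cL_{d'}]\subset\cL_{d+d'},\qquad \ad_F^kG\in\cL_d\quad(k\ge d).
\end{equation}
The rank conditions at a point $z\in\R^n$ are the following.

\medskip
\textbf{H2} $\{Y(z):Y\in\cL_d\}=\R^n$ for every $d\ge2$.

\smallskip
\textbf{H3} For some $d_0\ge2$, the map $Y\mapsto\big(Y(z),\text{ traceless part of }DY(z)\big)$ sends $\cL_{d_0}$ onto $\R^n\times\mathfrak{sl}_n(\R)$.
\medskip

Our main example, as in \cite{DF}, is the Lorenz system
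\begin{equation}\label{lor}
\dot x_1=a(x_2-x_1),\qquad\dot x_2=x_1(p-x_3)-x_2,\qquad\dot x_3=x_1x_2-bx_3,
\end{equation}
with $a=10$ and $b=8/3$. For each $p^*>1$, both conditions hold on all its cycles and at almost every point (Theorem \ref{lorenz}).

\section{Convergence of PS algorithm}\label{s3}

\begin{theorem}\label{main}
Assume \textbf{H1}, and let \textbf{H2} and \textbf{H3} hold at each point of a compact set $\Lambda$. There are $\gamma,C,h_0>0$, depending only on $f,A,\Lambda$ and the $p_i,m_i$, with the following property.

Let $0<h\le h_0$, let $I$ be $[0,T]$ or $[0,\infty)$, and let $\bar x:I\to\Lambda$ be an averaged solution. Let $|x_0-\bar x_0|\le h^2$, and let $0=t_0<t_1<\cdots$ be finitely or infinitely many multiples of $\tau$ in $I$ with $t_{k+1}-t_k\ge h^\gamma$. Then, for some sequence of signs,
\begin{align}
|x(t_k)-\bar x(t_k)|&\le\exp(-h^{-\gamma}), &&k\ge1,\label{m1}\\
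|x(t)-\bar x(t)|&\le hK|A\bar x(t)|+Ch^{1+\gamma}, &&t\in I.\label{m2}
\end{align}
Without \textbf{H3}, the same holds for every integer $r\ge2$ with $h^r$ on the right of \eqref{m1}. The constants then depend also on $r$.
\end{theorem}

We write $\delta$ for the required accuracy, $\exp(-h^{-\gamma})$ or $h^r$. The signs will be chosen on successive short time windows, so the construction takes place near a single point $z\in\Lambda$, the value of $\bar x$ at the end of the window.

Fix $z_0\in\Lambda$. Under \textbf{H3} put $d_1=2d_0$ and $d_2=d_1^2+1$; otherwise put $d_2=r$. Choose a finite \emph{list} of brackets that realizes \textbf{H2} at $z_0$ for $2\le d\le d_2$. Under \textbf{H3}, add brackets that realize \textbf{H3}, together with their pairwise brackets. Let $k_0$ be the greatest length in the list, and put
\[
\alpha=\frac1{8k_0}.
\]
The same list realizes these rank conditions, with uniformly bounded right inverses, for all $z$ near $z_0$. All constants $c,C$ below are uniform in such $z$, and $\tau$ is assumed small. Every sufficiently small $\gamma>0$ will work, so a finite cover of $\Lambda$ gives uniform constants.

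The first lemma steers the solution with accuracy $O(\tau^2)$.

\begin{lemma}\label{coarse}
Let $\bar x_0$ be near $z_0$, let $|x_0-\bar x_0|\le\tau^2$, and let $\Delta=m\tau\le c$, where $m\ge1$ is an integer.

{\rm(i)} For all signs, $|x(t)-\bar x(t)|\le hK|A\bar x(t)|+C\tau\Delta$ on $[0,\Delta]$.

{\rm(ii)} If $\tau\le\Delta^{k_0}$ and $|y-\bar x(\Delta)|\le c\tau\Delta^{k_0}$, then $|x(\Delta)-y|\le C\tau^2$ for some signs.
\end{lemma}

\begin{proof}
Put $\bar x_k=\bar x(k\tau)$ and $e_k=x(k\tau)-\bar x_k$. By \eqref{exp}, $|e_{k+1}|\le(1+C\tau)|e_k|+C\tau^2$, so $|e_k|\le C\tau\Delta$ for $k\le m$. Within a period,
\[
x(t)-\bar x(t)=e_k+A\bar x(t)\int_{k\tau}^t(p-p^*)\,ds+O(\tau^2).
\]
This proves (i).

Using \eqref{exp} again, $e_{k+1}=D\phi_\tau(\bar x_k)e_k+\varepsilon_k\kappa\tau^2W(\bar x_k)+O(\tau^3)$. With $\Psi(t)=D\phi_t(\bar x_0)^{-1}W(\bar x(t))$, summation gives
\begin{equation}\label{lin}
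D\phi_\Delta(\bar x_0)^{-1}e_m=\kappa\tau^2\sum_{k<m}\varepsilon_k\Psi(k\tau)+O(\tau^2).
\end{equation}
We have $\Psi^{(i)}(0)=\ad_F^iW(\bar x_0)$, and $\cL_2$ is spanned by the fields $\ad_F^iW$, $i\ge1$. Thus, for each unit vector $\eta$, the Taylor polynomial of degree $k_0-1$ of $\eta\cdot\Psi$ has a coefficient of modulus at least $c$. Rescaling $[0,\Delta]$ to $[0,1]$ and using the equivalence of norms on polynomials, we get
\[
\tau\sum_{k<m}|\eta\cdot\Psi(k\tau)|\ge c\Delta^{k_0}-C\Delta^{k_0+1}-C\tau\Delta\ge c'\Delta^{k_0}.
\]
So the convex set $\{\kappa\tau^2\sum\theta_k\Psi(k\tau):|\theta_k|\le1\}$ has support function at least $\kappa c'\tau\Delta^{k_0}$ on unit vectors. It therefore contains the point $D\phi_\Delta(\bar x_0)^{-1}(y-\bar x(\Delta))$.

The vectors $\theta\in[-1,1]^m$ representing this point form a polytope defined by $n$ linear equations. At a vertex, at most $n$ coordinates differ from $\pm1$. Rounding them to $\pm1$ costs $O(\tau^2)$, and (ii) follows from \eqref{lin}.
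\end{proof}

To go below $\tau^2$ we temporarily admit inverses. A \emph{word} $g$ is a finite sequence of letters $\Phi_+,\Phi_-,\Phi_+^{-1},\Phi_-^{-1}$. Its length is $|g|$, and $\Phi_g$ denotes the composition of its letters. A word is \emph{positive} if it has no inverse letters; it then describes $|g|$ periods of the algorithm. It is \emph{neutral} if exactly half of its letters are inverse. For $\tau|g|\le c$, the map $\Phi_g$ is holomorphic and equals $\id+O(\tau|g|)$ on a fixed complex ball about $z$. In the next three lemmas we translate coordinates so that $z=0$.

We use the standard commutator estimate. Suppose that $X,X'$ are bounded and holomorphic on a ball in $\C^n$, and that two holomorphic maps satisfy there
\[
\varphi=\id+s(X+O(\rho)),\qquad\varphi'=\id+s'(X'+O(\rho)),\qquad 0<s,s'\le\rho\le c .
\]
Then, on any fixed smaller ball,
\begin{equation}\label{comm}
(\varphi\circ\varphi')^{-1}\circ\varphi'\circ\varphi=\id+ss'\big([X,X']+O(\rho)\big).
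\end{equation}
Indeed, Taylor's formula and Cauchy's estimates give
\[
\varphi'\circ\varphi-\varphi\circ\varphi'=[\varphi-\id,\varphi'-\id]+O(ss'(s+s')),
\]
and the derivative of $(\varphi\circ\varphi')^{-1}$ differs from the identity by $O(\rho)$.

\begin{lemma}\label{bracket}
Let $Y$ be a combination, with bounded coefficients, of listed brackets whose types satisfy $j<d<i+2j$. Let $\tau^{d+1/2}\le s\le\tau^{d-1/2}$. There is a neutral word $g$ with $|g|\le C\tau^{4\alpha-1}$ such that, on a fixed complex ball,
\[
\Phi_g=\id+sY+O(s\tau^{4\alpha}).
\]
\end{lemma}

\begin{proof}
Let $\ell\ge1$ be an integer with $t=\ell\tau\le c$. By \eqref{exp},
\[
\Phi_+^\ell=\id+t(F+O(t)),\qquad(\Phi_-^{-1}\Phi_+)^\ell=\id+2\kappa\tau t\,(W+O(t)).
\]
Let $Z$ be a listed bracket of type $(i,j)$ with $j<d<i+2j$. Its length $k=i+j$ is at least $2$. Repeated use of \eqref{comm} gives a neutral word of length $O(\ell)$ whose map is
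\[
\id+(2\kappa\tau)^jt^k\,(Z+O(t)).
\]
Write $s=\tau^\lambda$ and define $t_*$ by $(2\kappa\tau)^jt_*^k=s$. Since $\frac12\le\lambda-j\le k-\frac12$, both $t_*$ and $\tau/t_*$ are $O(\tau^{1/(2k)})=O(\tau^{4\alpha})$.

For a coefficient $0\le\mu\le C$, take $\ell=\lfloor\mu^{1/k}t_*/\tau\rfloor$, using the empty word if $\ell=0$. Then $|t^k-\mu t_*^k|\le C\tau t_*^{k-1}$, so the map is $\id+s\mu Z+O(s\tau^{4\alpha})$. Negative coefficients are obtained by inverting the word. Sums are obtained by concatenation, which adds an error $O(s^2)$.
\end{proof}

\begin{lemma}\label{trans}
Let $\gamma$ be sufficiently small. For $\delta\le s\le\tau^{3/2}$ and $v\in\R^n$ with $|v|\le1$, there is a neutral word $g$ with $|g|\le\tau^{3\alpha-1}$ and
\[
|\Phi_g(x)-x-sv|\le s/8\qquad\text{for }|x|\le\tau^\alpha .
\]
\end{lemma}

\begin{proof}
If $s\ge\tau^{d_2+1/2}$, choose $2\le d\le d_2$ with $\tau^{d+1/2}\le s\le\tau^{d-1/2}$. Apply Lemma \ref{bracket} to a field $Y\in\cL_d$ with $Y(0)=v$. The error for $|x|\le\tau^\alpha$ is $O(s\tau^\alpha)$. This settles the case $\delta=h^r$. It remains to treat $s<\tau^{d_2+1/2}$ under \textbf{H3}.

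Let $\mathfrak a$ be the Lie algebra of real affine fields $X(x)=e+Bx$ with $\operatorname{tr}B=0$. Since $n\ge2$, both $\mathfrak a$ and $\mathfrak{sl}_n$ are spanned by their brackets. Put
\[
R_m=2^{-m}\tau^{\alpha/2},\qquad\rho_m=C_0C_*^m\tau^{\alpha/2},\qquad L_m=C_0C_*^m\tau^{4\alpha-1},
\]
where $C_0\ge1$ and $C_*\ge2$ are constants chosen below. Let $|X|_m=|e|/R_m+\|B\|$. Call $\sigma\in(0,\tau]$ \emph{$m$-good} if every $X\in\mathfrak a$ with $|X|_m\le\sigma$ admits a neutral word $g$ such that
\[
|g|\le L_m,\qquad|\Phi_g(x)-x-X(x)|\le\rho_m\sigma R_m\quad(x\in\C^n,\ |x|\le R_m).
\]
An $m$-good number is $(m+1)$-good, because $|X|_m\le|X|_{m+1}$ and $C_*\ge2$.

\emph{Every $\sigma\in[\tau^{d_1+1/2},\tau^{d_1-1/2}]$ is $0$-good.} Let $|X|_0\le\sigma$. Write $B/\sigma$ as a bounded sum of commutators of traceless matrices. By \textbf{H3}, each of these matrices is, up to a scalar matrix, the Jacobian at $0$ of a field in $\cL_{d_0}$ vanishing at $0$. The scalar matrices disappear in commutators. Taking brackets, we obtain $Y_1\in\cL_{d_1}$ with $Y_1(0)=0$ and $DY_1(0)=B/\sigma$.

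By \textbf{H2} there is $Y_2\in\cL_{d_1}$ with $Y_2(0)=e/\sigma$ and coefficients $O(R_0)$. Then $Y_1+Y_2=X/\sigma+O(R_0^2)$ for $|x|\le R_0$. Lemma \ref{bracket} gives a word with error $C\sigma(R_0^2+\tau^{4\alpha})$. This proves the claim if $C_0$ is large.

\emph{If $\sigma,\sigma'$ are $m$-good and $\rho_m\le c$, then $\sigma\sigma'$ is $(m+1)$-good.} Rescale by $x=R_m\xi$. This preserves $\mathfrak a$ and its bracket, and turns $|\cdot|_m$ into the fixed norm $|e|+\|B\|$. If $|X|_{m+1}\le\sigma\sigma'$, we may therefore write
\[
X=\sigma\sigma'\sum_{\nu=1}^{N_0}[X_\nu,X'_\nu],\qquad|X_\nu|_m,\ |X'_\nu|_m\le1,
\]
with $N_0$ depending only on $n$. Take the words for $\sigma X_\nu$ and $\sigma'X'_\nu$, form their commutators, and concatenate these. The result is neutral and has length at most $4N_0L_m$. By \eqref{comm} on the unit ball, its map is $\id+X+O(\sigma\sigma'\rho_m)$ for $|\xi|\le\frac12$, with a constant depending only on $n$. This proves the claim if $C_*=C_*(n)$ is large.

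Now let $m$ be the largest integer with $C_*^m\le\tau^{-\alpha/4}$. Then
\[
R_m\ge\tau^\alpha,\qquad\rho_m\le C_0\tau^{\alpha/4},\qquad L_m\le\tau^{3\alpha-1},\qquad2^m\ge\tfrac12\tau^{-\gamma_0},
\]
where $\gamma_0=\alpha\log2/(4\log C_*)$. By induction, each product of at most $2^m$ numbers from $[\tau^{d_1+1/2},\tau^{d_1-1/2}]$ is $m$-good. Consecutive intervals $[k(d_1-\frac12),k(d_1+\frac12)]$ overlap for $k\ge d_1$. Hence every number in $[\tau^{2^m},\tau^{d_1^2}]$ is $m$-good.

For $\gamma<\gamma_0$ this interval contains $\sigma=s/R_m$. The constant field $X=sv$ is therefore approximated with error at most $\rho_ms\le s/8$.
\end{proof}

The next lemma removes the inverse letters.

\begin{lemma}\label{pos}
Let $g_1,\dots,g_J$ be neutral words of total length at most $L$, where $L\ge1$. Let $Q$ be an integer with $2^Q\ge1/\tau$ and $\tau LQ^{n+3}\le c$. There are positive words $w,w_1,\dots,w_J$ of one common length, at most $CLQ^{n+3}$, such that
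\[
|\Phi_{w_i}-\Phi_{g_i}\circ\Phi_w|\le C2^{-Q},\qquad i=1,\dots,J,
\]
on a fixed neighbourhood of $0$.
\end{lemma}

\begin{proof}
Regard the period as a complex variable $\zeta$ and write $\Phi_\pm=x+\zeta E_\pm(\zeta,x)$. Round each Taylor coefficient of $E_\pm$ at $(0,0)$ to a nearest multiple of $2^{-Q}$. On a fixed polydisc of radius at most $\frac12$, this changes $E_\pm$ by $O(2^{-Q})$. Call the resulting maps $\tilde\Phi_\pm$, and define $\tilde\Phi_g$ accordingly. Each letter changes by $O(|\zeta|2^{-Q})$ and has Lipschitz constant $1+O(|\zeta|)$. So $\tilde\Phi_g$ is holomorphic and uniformly bounded for $|\zeta||g|\le c$, $|x|\le c$, and there
\begin{equation}\label{round}
|\tilde\Phi_g-\Phi_g|\le C2^{-Q}.
\end{equation}

Let $\Gamma$ be the product of $\Z$ and the group of $Q$-jets at the origin of maps $(\zeta,x)\mapsto(\zeta,x+\zeta E(\zeta,x))$. Send a word $g$ to the element of $\Gamma$ given by its exponent sum and the jet of $\tilde\Phi_g$. This respects products and inverses. Let $S_m\subset\Gamma$ be the image of the positive words of length at most $m$.

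We count $S_m$ for $m\le2^Q$. After the substitution $\zeta=2^Q\zeta'$, the series $\tilde\Phi_\pm$ have integer coefficients, and so do their compositions. The compositions in question are bounded for $|\zeta'|\le c4^{-Q}$, $|x|\le c$. By Cauchy's estimates, their coefficients of degree at most $Q$ are bounded by $\exp(CQ^2)$. There are at most $n(Q+1)^{n+1}$ such coefficients. Thus
\[
|S_m|\le\exp(C_1Q^{n+3}).
\]
Put $m_1=\lceil3C_1LQ^{n+3}\rceil$, so that $m_1\le1/\tau\le2^Q$. Since $(1+1/L)^{m_1}\ge e^{m_1/(2L)}$ exceeds the last bound, some $m<m_1$ satisfies
\[
|S_{m+1}|<(1+1/L)|S_m|.
\]

Write $S=S_m$. For a positive letter $l$ we have $S\cup lS\subset S_{m+1}$, so $|lS\setminus S|<|S|/L$. The same bound holds for $l^{-1}$, because $|l^{-1}S\setminus S|=|S\setminus lS|=|lS\setminus S|$. Moreover,
\[
|gg'S\setminus S|\le|gS\setminus S|+|g'S\setminus S|.
\]
It follows that $\sum_i|g_iS\setminus S|<|S|$. So there is an element of $S$, represented by a positive word $w$, that every $g_i$ sends into $S$. Let $w_i$ be a positive word representing $g_iw$. Comparison of exponent sums gives $|w_i|=|w|\le m$.

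The difference $\tilde\Phi_{w_i}-\tilde\Phi_{g_iw}$ vanishes to order $Q+1$ at the origin. It is bounded for $|\zeta|\le c/(m+L)$, $|x|\le c$. By the Schwarz lemma on complex lines, it is $O(2^{-Q})$ on the domain of half this size. That domain includes $\zeta=\tau$, by our assumption on $\tau LQ^{n+3}$. Now use \eqref{round}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma$ as in Lemma \ref{trans}, and so small that $(n+5)\gamma\le\alpha$ and $k_0\gamma\le\alpha$. Divide $I$ into windows made of whole periods, with lengths in $[h^\gamma,3h^\gamma]$, so that each $t_k$ is an endpoint. If $I$ is bounded, a shorter final piece may remain, and on it we use arbitrary signs.

It suffices to show that an error at most $\tau^2$ at the start of a window can be reduced to $\delta$ at its end. Indeed, $\delta\le\tau^2$, so the step can be repeated. This gives \eqref{m1}, and Lemma \ref{coarse}(i) then gives \eqref{m2}.

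Let the window be $[0,\Delta]$ and let $z=\bar x(\Delta)$. Put $s_k=2^k\delta$, and let $J$ be the largest index with $s_J\le\tau^{3/2}$. Put $Q=\lceil2\log_2(1/\delta)\rceil$, so that $J\le Q\le C\tau^{-\gamma}$. Fix a finite $\frac18$-net $V$ of the closed unit ball of $\R^n$.

For $1\le k\le J$ and $v\in V$, Lemma \ref{trans} gives a word $g_{k,v}$ approximating the translation by $s_kv$. Apply Lemma \ref{pos} to all these words at once, with $L=|V|Q\tau^{3\alpha-1}$. This is allowed because $\tau LQ^{n+3}=O(\tau^{2\alpha})$. We obtain positive words $w$ and $w_{k,v}$ of equal length. Any $J$ of them take the time
\[
\theta=J|w|\tau\le CQ^{n+5}\tau^{3\alpha}\le C\tau^{2\alpha}\le\Delta/2 .
\]

Define reference points $y_k=\Phi_w^{-k}(z)$, $0\le k\le J$. They lie within $C\theta$ of $z$. By \eqref{exp},
\[
|y_J-\bar x(\Delta-\theta)|\le C\tau\theta\le C\tau^{1+2\alpha}.
\]
Since $(\Delta-\theta)^{k_0}\ge c\tau^\alpha$, Lemma \ref{coarse}(ii) provides signs on $[0,\Delta-\theta]$ for which
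\[
|x(\Delta-\theta)-y_J|\le C\tau^2\le s_J.
\]

Suppose that the current state $x$ satisfies $|x-y_k|\le s_k$, where $k\ge1$. Then $x'=\Phi_w(x)$ satisfies $|x'-y_{k-1}|\le\frac98s_k$ and $|x'-z|\le\tau^\alpha$. Choose $v\in V$ with $|x'+s_kv-y_{k-1}|\le s_k/4$, and run the word $w_{k,v}$. By Lemmas \ref{trans} and \ref{pos}, the new state satisfies
\[
|\Phi_{w_{k,v}}(x)-y_{k-1}|\le\frac{s_k}4+\frac{s_k}8+C\delta^2\le s_{k-1}.
\]
After $J$ such steps the time is exactly $\Delta$, and the state is within $s_0=\delta$ of $y_0=\bar x(\Delta)$.
\end{proof}

\section{Numerical approximation estimates}\label{s4}

In \cite{DF}, the numerical switched and averaged solutions are shown to differ by $O(h)$, whatever the order of the integrator. The choice of signs can compensate for the discretization error as well.

\begin{corollary}
Let \eqref{ivp} be integrated with step $h$ by a fixed explicit Runge--Kutta method of order at least two. Under the hypotheses of Theorem \ref{main}, with constants depending also on the method, there are signs for which the numerical solution $(u_j)$ satisfies
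\[
|u_{t_k/h}-\bar x(t_k)|\le\exp(-h^{-\gamma}),\qquad k\ge1 .
\]
Here $\bar x$ is the exact averaged solution.
\end{corollary}

\begin{proof}
The two numerical period maps are real analytic in $(\tau,x)$ and satisfy \eqref{exp}. The proof of \eqref{m1} uses no other property of $\Phi_\pm$.
\end{proof}

The samples also determine the averaged solution between the sampling times.

\begin{corollary}
In Theorem \ref{main} take $t_k=k\tau\lceil h^\gamma/\tau\rceil$, and put $\nu=\lceil h^{-\gamma/2}\rceil$. Let $\Pi$ be the polynomial of degree at most $\nu$ that interpolates the switched solution at $t_k,\dots,t_{k+\nu}\in I$, where $k\ge1$. For small $h$,
\[
|\Pi(t)-\bar x(t)|\le\exp(-h^{-\gamma/2}),\qquad t\in[t_k,t_{k+\nu}].
\]
If $x_0=\bar x_0$, then $k=0$ is also allowed.
\end{corollary}

\begin{proof}
On this interval the $i$th Lagrange basis polynomial is bounded by $\binom\nu i$. The errors in the samples therefore contribute at most $2^\nu\exp(-h^{-\gamma})$. The solution $\bar x$ is holomorphic and uniformly bounded on discs of fixed radius about the points of $I$. Its own interpolation error is thus at most $C(C\nu h^\gamma)^{\nu+1}$. Both terms are $o(\exp(-h^{-\gamma/2}))$.
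\end{proof}

\begin{remark}\label{lower}
The following limits hold for all signals with values in $\{p_1,\dots,p_N\}$ that switch at multiples of $h$.

(i) \emph{No exponent $\gamma>1$ is possible in \eqref{m1}.} Fix $T>0$ and a sampling time $t_1\le T$. There are at most $N^{T/h}$ signals on $[0,t_1]$. For each of them, consider the initial values whose solutions stay in a fixed bounded set and end within $\delta$ of $\bar x(t_1)$. By Gronwall's inequality they form a set of diameter at most $C\delta$. These sets must cover the ball $|x_0-\bar x_0|\le h^2$. Comparing volumes gives $N^{T/h}\delta^n\ge ch^{2n}$, and hence $\delta\ge e^{-C/h}$.

(ii) \emph{The order $h$ in \eqref{m2} is optimal} when $A\bar x\not\equiv0$ and $p^*$ is none of the $p_i$. Over one step, $e=x-\bar x$ changes by $h(p_i-p^*)A\bar x+O(h^2+h\sup|e|)$. This forces $\sup|e|\ge ch$.

(iii) \emph{Analyticity alone is not enough.} Consider $\dot x_1=px_3$, $\dot x_2=x_1^2$, $\dot x_3=0$, with values $\pm1$, mean $p^*=0$ and $x_0=\bar x_0=(0,0,1)$. Each step increases $x_2$ by at least $h^3/12$, while $\bar x_2\equiv0$. The error at a grid time $t$ is at least $th^2/12$.
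\end{remark}

\section{Verification of the rank conditions}\label{s5}

Each of \textbf{H2} and \textbf{H3} holds along a whole orbit of $F$ once it holds at one of its points. To see this, let $Y\in\cL_d$. The $1$-jet at $z$ of the pullback $\phi_t^*Y$ is analytic in $t$. Its derivatives at $t=0$ are the jets of the fields $\ad_F^iY\in\cL_d$. So pullback carries the $1$-jets of $\cL_d$ at $\phi_t(z)$ into those at $z$, for either sign of $t$. The claim follows because both conditions are independent of coordinates.

The next result therefore shows that Theorem \ref{main} applies, for generic $f$, to any compact arc of the averaged solution through a given point $z$ with $Az\ne0$.

\begin{theorem}
Fix $A$, $p^*$ and $z$ with $Az\ne0$. There is a nonzero polynomial in finitely many Taylor coefficients of $f$ at $z$ whose nonvanishing implies \textbf{H2} and \textbf{H3} at $z$.
\end{theorem}

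\begin{proof}
Take the determinant of the $1$-jets at $z$ of the $n^2+n$ fields $\ad_F^kG$, $3\le k\le n^2+n+2$. Suppose it is nonzero. By \eqref{alg}, $\cL_2$ and $\cL_3$ then realize all $1$-jets. This gives \textbf{H3}, and \textbf{H2} for $d=2,3$. Choose $Y\in\cL_2$ that vanishes at $z$ and has the identity as its Jacobian there. Since $[Y,Y'](z)=-Y'(z)$, condition \textbf{H2} passes from $d$ to $d+2$.

To see that the polynomial is nonzero, consider, in coordinates $\xi$,
\[
F_0=\partial_1,\qquad G_0=\sum_{\nu=1}^{n^2+n}e^{\nu\xi_1}Y_\nu .
\]
Here the $Y_\nu$ run twice through the fields $\partial_i$ and once through the fields $\xi_j\partial_i$, $j\ge2$. The fields $e^{\nu\xi_1}Y_\nu$ have independent $1$-jets at $0$, and $\ad_{F_0}^kG_0=\sum\nu^ke^{\nu\xi_1}Y_\nu$. By Vandermonde's formula the determinant for $(F_0,G_0)$ is nonzero. As $G_0(0)\ne0$ and $G(z)\ne0$, a local analytic diffeomorphism sends $0$ to $z$ and $G_0$ to $G$. Choose $f$ so that $F$ agrees with the image of $F_0$ to sufficiently high order.
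\end{proof}

\begin{theorem}\label{lorenz}
For the Lorenz system \eqref{lor} with $p^*>1$, condition \textbf{H3} holds off the $x_3$-axis. Condition \textbf{H2} holds at every point whose forward orbit does not accumulate at the origin, and also at Lebesgue almost every point.

Consequently, Theorem \ref{main} applies on $[0,\infty)$ to every averaged solution that does not accumulate at the origin, including all stable and unstable cycles. For almost every $\bar x_0$, it applies on each $[0,T]$ with $\Lambda=\bar x([0,T])$.
\end{theorem}

\begin{proof}
Put $\mu=(a+1)/2$, $\beta=a-b/2>0$ and $\rho=a(p^*-1)+\mu^2>0$. We use the coordinates
\[
q=x_1,\qquad v=a(x_2-x_1)+\mu x_1,\qquad w=ax_3-\tfrac12x_1^2 .
\]
Then $G=aq\partial_v$ and $F=X_1+X_2+X_3-X_0$, where
\[
\begin{gathered}
X_1=v\partial_q,\qquad X_2=\rho q\partial_v-wq\partial_v+\beta q^2\partial_w,\qquad X_3=-\tfrac12q^3\partial_v,\\
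X_0=\mu(q\partial_q+v\partial_v)+bw\partial_w .
\end{gathered}
\]
Hence $W=a(v\partial_v-q\partial_q)$. The $x_3$-axis is $q=v=0$.

\emph{Condition} \textbf{H3}. Let $\cL$ consist of the fields that lie in $\cL_d$ for all large $d$. By \eqref{alg} it is a Lie algebra invariant under $\ad_F$. For $j\ge1$,
\[
a^{-j}\ad_W^jF=2^jX_1+(-2)^jX_2+(-4)^jX_3 .
\]
For $d\ge6$, the three brackets with $j=d-3,d-2,d-1$ lie in $\cL_d$. So $X_1,X_2,X_3\in\cL$, and $\cL$ is invariant under $\ad_{X_0}$. The three terms of $X_2$ are eigenvectors of $\ad_{X_0}$ with the distinct eigenvalues $0$, $b=8/3$ and $2\mu-b=25/3$. Each of them therefore lies in $\cL$.

For a polynomial $P(q,v)$ write $Y_P=P_q\partial_v-P_v\partial_q$. The fields $v\partial_q$ and $q\partial_v$ generate $\mathfrak{sl}_2$, which acts irreducibly on binary forms of each degree. Also $[q^3\partial_v,v^2\partial_w]=2q^3v\partial_w$. It follows that $\cL$ contains $Y_P$ and $P\partial_w$ for all quadratic and quartic forms $P$, and $wY_P$ for all quadratic forms $P$.

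This family is invariant under $SL_2(\R)$, so we may take $z=(1,0,w_0)$. At $(1,0)$, a sum of a quadratic and a quartic form can have any first and second derivatives. It can also have any value and first derivatives. Thus the $1$-jets at $z$ are supplied as follows:
\begin{itemize}
\item $Y_P$ gives the first two components of the value and any traceless upper left $2\times2$ block of the Jacobian;
\item $P\partial_w$ gives the third component and the entries $(3,1)$, $(3,2)$;
\item $(w-w_0)Y_P$, with $P$ quadratic, gives the entries $(1,3)$, $(2,3)$.
\end{itemize}
Finally, take two of these fields that vanish at $z$ and have the matrix units $E_{13}$ and $E_{31}$ as Jacobians. Their bracket gives $\pm(E_{11}-E_{33})$. Only finitely many fields were needed, so they lie in one $\cL_{d_0}$.

\emph{Condition} \textbf{H2}. Forward orbits of the Lorenz system are bounded \cite{Sp}, and orbits on the $x_3$-axis tend to the origin. If the forward orbit of $z$ does not accumulate at the origin, it therefore stays at a positive distance from the axis.

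Suppose that $\eta(0)\ne0$ annihilates the values of $\cL_d$ at such a point $z$. Continue $\eta$ along the orbit by the adjoint equations
\[
\begin{gathered}
\dot\eta_1=\mu\eta_1-(\rho-w-\tfrac32q^2)\eta_2-2\beta q\eta_3,\\
\dot\eta_2=-\eta_1+\mu\eta_2,\qquad\dot\eta_3=q\eta_2+b\eta_3 .
\end{gathered}
\]
The analytic function $\psi=q\eta_2$ satisfies $a\psi^{(k)}=\eta\cdot\ad_F^kG$. By \eqref{alg}, $\psi^{(k)}(0)=0$ for $k\ge d$, so $\psi$ is a polynomial in $t$. It is nonzero: otherwise, as $q\not\equiv0$, the equations would give successively $\eta_2\equiv0$, $\eta_1\equiv0$ and $\eta_3\equiv0$. Let $l$ be its degree.

For large $t$ we have $\psi\ne0$, hence $q\ne0$, and $y=v/q$ satisfies
\[
\dot y=\rho-w-\tfrac12q^2-y^2 .
\]
The term $\rho-w-\frac12q^2$ is bounded. So $y$ is bounded above, and it is bounded below because it would otherwise blow up in finite time. Since the orbit stays away from $q=v=0$, we conclude that $|q|\ge c$ for large $t$.

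Now put $S=q\eta_1+v\eta_2$. Direct differentiation gives
\[
S=2y\psi-\dot\psi=O(t^l),\qquad\dot S=q^2(\psi-2\beta\eta_3).
\]
The third adjoint equation yields $\eta_3=C'e^{bt}-\sum_{k\ge0}b^{-k-1}\psi^{(k)}$ for some $C'\in\R$. If $C'\ne0$, the exponential term dominates $\psi-2\beta\eta_3$. If $C'=0$, then $\psi-2\beta\eta_3\sim(1+2\beta/b)\psi$. In both cases $|\dot S|\ge ct^l$ for large $t$. Hence $|S|\ge c't^{l+1}$ for large $t$, a contradiction. So \textbf{H2} holds at $z$.

For each $d$, the set where the rank in \textbf{H2} is less than $3$ is algebraic. It misses the two nonzero equilibria, by what was just proved. It therefore has measure zero, and so does the union over $d$.

For the assertion on $[0,\infty)$, take $\Lambda$ to be the closure of the forward orbit. This set is compact, forward invariant and disjoint from the $x_3$-axis. The assertion on $[0,T]$ follows from the invariance of the conditions along orbits.
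\end{proof}

\section{Conclusion}

One binary choice per period improves the sampled error of the PS algorithm from $O(h)$ to $\exp(-h^{-\gamma})$. It also removes the exponential growth in $T$ from the uniform estimate, as long as the averaged solution stays in a compact set where the rank conditions hold.

The theorem describes what switching can achieve when $p^*$ cannot be set directly. It does not provide a cheaper integrator, since the signs are chosen with knowledge of the averaged solution and Lemma \ref{pos} rests on a counting argument. The exponent $\gamma$ obtained here is small. Whether the rate $\exp(-c/h)$ allowed by Remark \ref{lower} can be attained is left open.

\end{document}
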